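\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nbar}{\overline{n}_0}
\newcommand{\Rey}{\mathrm{Re}}

\title{Global finite-energy solutions for a three-dimensional chemotaxis
Navier--Stokes system with matrix-valued sensitivities and arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

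\begin{document}
\maketitle

\begin{abstract}
\noindent We study the chemotaxis-fluid system
\[
\left\{
\begin{aligned}
 n_t+u\cdot\na n&=\Delta n-\na\cdot(nS(x,n,c)\na c),\\
 c_t+u\cdot\na c&=\Delta c-nc,\\
 u_t+(u\cdot\na)u&=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0,
\end{aligned}
\right.
\]
under no-flux and no-slip conditions in a smoothly bounded domain $\Om\subset\R^3$,
where $S$ is any smooth and bounded matrix-valued function. For initial data of
arbitrary size we construct a global mass-preserving generalized solution whose
velocity belongs to Leray's energy class. After a finite time this solution is
classical, and it converges exponentially to a constant state. The main step is an
a priori bound for the kinetic energy which requires neither smallness nor any
structure of $S$.

\noindent{\bf Math Subject Classification (2020):} 35K55, 35Q35, 35B45, 35B65, 35B40, 92C17
\end{abstract}

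\section{Introduction}

Aerobic bacteria suspended in water swim towards oxygen, consume it and, being
heavier than water, set the surrounding fluid in motion. Following Tuval et al.\
\cite{Tuval}, their density $n$, the oxygen concentration $c$, the fluid velocity
$u$ and the pressure $P$ are described by
\begin{equation}\label{sys}
\left\{
\begin{aligned}
 n_t+u\cdot\na n&=\Delta n-\na\cdot(nS(x,n,c)\na c),\\
 c_t+u\cdot\na c&=\Delta c-nc,\\
 u_t+(u\cdot\na)u&=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0
\end{aligned}
\right.
\qquad\text{in }\Om\times(0,\infty),
\end{equation}
with a given gravitational potential $\Phi$ and the boundary conditions
\begin{equation}\label{bc}
 (\na n-nS(x,n,c)\na c)\cdot\nu=\na c\cdot\nu=0,\qquad u=0
 \qquad\text{on }\partial\Om\times(0,\infty).
\end{equation}

If the sensitivity $S$ is a positive constant, the analysis rests on a cancellation
in the evolution of $\io n\ln n+\frac S2\io|\na c|^2/c$, see \cite{DLM,W12}. With its
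help Winkler constructed global weak solutions in three-dimensional convex domains
\cite{W16} and showed that they eventually become smooth and stabilize \cite{W17}.
For constant $S$, Shi, Wang and Yang have recently obtained global classical
large-data solutions of the Stokes variant in $\R^3$ \cite{SWY1} and of the
fluid-free system in bounded domains \cite{SWY2}.

Close to a surface, however, bacteria also drift perpendicularly to the signal
gradient, and the corresponding macroscopic models have a matrix-valued sensitivity
\cite{XO}. For a general matrix the cancellation is lost. The standard estimates
that remain are
\begin{equation}\label{poor}
 \io n=\io n_0,\qquad c\le\|c_0\|_{L^\infty(\Om)},\qquad
 \int_0^\infty\!\!\io\big(|\na c|^2+|\na\ln(1+n)|^2\big)\le C.
\end{equation}
From these, Winkler \cite{W15} obtained global generalized solutions of the
fluid-free problem. In the plane, the Trudinger--Moser inequality upgrades
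\eqref{poor} to an $L\log L$ bound for $n$. This has led to mass-preserving,
eventually smooth solutions for the Stokes fluid \cite{W18,W21} and, in the work of
Heihoff \cite{H1,H2}, for the Navier--Stokes fluid. The survey \cite{LW23} describes
how much less has been available in higher dimensions.

For the full three-dimensional system \eqref{sys}, Cao and Lankeit \cite{CL} proved
global classical solvability and exponential stabilization if $n_0-\nbar$, $c_0$ and
$u_0$ are all small. Cao \cite{Cao} needs only smallness of $c_0$, but in three
dimensions has to drop the term $(u\cdot\na)u$. Large data have been treated for
modified equations, for instance with porous medium type diffusion \cite{Z}. For
\eqref{sys} itself, with general bounded $S$ and large data, we know of no global
existence result in any class of solutions.

The obstacle is the kinetic energy. By \eqref{poor} the force $n\na\Phi$ is bounded
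in $L^1(\Om)$, which is enough to estimate solutions of the linear Stokes equations.
Leray's method for the Navier--Stokes equations, in contrast, needs control of the
work $\iint nu\cdot\na\Phi$. This is usually derived from a bound for $n$ in
$L^2_tL^{6/5}_x$, which is far beyond \eqref{poor}. In this article we control the
work without such a bound, and thereby extend the Leray-type theory of
\cite{W16,W17} to all bounded matrix-valued sensitivities.

Let $\Om\subset\R^3$ be a bounded domain with smooth boundary. We assume that
\begin{equation}\label{condS}
 S\in C^2(\Ombar\times[0,\infty)^2;\R^{3\times3}),\qquad |S|\le C_S,\qquad
 \Phi\in C^{1+\delta}(\Ombar)
\end{equation}
for some $C_S,\delta>0$, and that
\begin{equation}\label{data}
 0\le n_0\in L^1(\Om),\quad m:=\io n_0>0,\qquad 0\le c_0\in L^\infty(\Om),\qquad
 u_0\in L^2_\sigma(\Om).
\end{equation}
We put $\nbar=m/|\Om|$. By $\lambda_1$ and $\lambda_1'$ we denote the smallest
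positive eigenvalues of the Neumann Laplacian and of the Stokes operator.

\begin{thm}\label{main}
Assume \eqref{condS} and \eqref{data}. Then \eqref{sys}, \eqref{bc} has a global
finite-energy generalized solution with initial data $(n_0,c_0,u_0)$ in the sense of
Definition \ref{def:sol}. In particular, $\io n(\cdot,t)=m$ for a.e.\ $t>0$, and $u$
is a weak solution of the Navier--Stokes equations satisfying the strong energy
inequality. This solution has the following properties.
\begin{itemize}
\item[(i)] There are $\kappa>0$ and $C>0$ such that
\[
 \io|u(\cdot,t)|^2+\int_t^{t+1}\!\!\io\Big(|\na u|^2+n^{1+\kappa}(1+|u|)\Big)\le C
 \qquad\text{for a.e. }t>0.
\]
\item[(ii)] There is $T>0$ such that $n,c,u\in C^{2,1}(\Ombar\times(T,\infty))$ and
such that, with some $P\in C^{1,0}(\Ombar\times(T,\infty))$, \eqref{sys} and
\eqref{bc} hold classically for $t>T$.
\item[(iii)] For all $\alpha_1\in(0,\min\{\nbar,\lambda_1\})$ and
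$\alpha_2\in(0,\min\{\alpha_1,\lambda_1'\})$ there is $C>0$ such that for all $t>T$
\[
 \|n(\cdot,t)-\nbar\|_{L^\infty(\Om)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Om)}
 \le Ce^{-\alpha_1t},\qquad
 \|u(\cdot,t)\|_{L^\infty(\Om)}\le Ce^{-\alpha_2t}.
\]
\end{itemize}
The numbers $\kappa$, $T$ and $C$ depend on the initial data only through $m$,
$\|c_0\|_{L^\infty(\Om)}$ and $\|u_0\|_{L^2(\Om)}$.
\end{thm}

\begin{remark}
The rates in (iii) are those found for small data in \cite{CL}. Before the time $T$
the first equation is solved in the generalized sense of \cite{W15,W18,H1}, and we
claim neither smoothness nor uniqueness. For $\Phi=0$, either claim would include
the corresponding statement for the three-dimensional Navier--Stokes equations.
\end{remark}

The proof exploits consumption in the following way. Suppose that $n\ge\Lambda$ on
half of a ball of radius $r$, and that $\Theta=\Lambda r^2$ is large. In such a
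crowded ball, oxygen is used up much faster than diffusion replaces it. The cells
should therefore lose their cue and disperse like a passive scalar, whatever $S$ is.
To make this quantitative we compare $n$ with a solution $h$ of the
advection-diffusion equation, to which we add a bump whenever a crowded ball appears
that $h$ does not yet account for. A concave functional of $(n,h,c)$ bounds the
number of bumps. As a result, the time integral of the mass in crowded balls is of
order $\Theta^{-1-a}$ for some $a>0$, with a constant that is linear in the
dissipation of the fluid. Because the exponent exceeds $1$, we obtain a bound for
the squares of the masses in parabolic cylinders. Paired with a dyadic decomposition
of $u$ in space and time, this controls the work.

Several ingredients have precedents. Coupled functionals of the form
$\io n^p\phi(c)$ were used with large $p$ by Tao \cite{Tao}, and concave ones by
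Lankeit and Winkler \cite{LW17}. That consumption obstructs concentration is also a
guiding idea of \cite{SWY1}, where it is combined with the entropy structure of the
scalar case. Our estimates for $h$ use Nash's argument \cite{Nash} and a Fisher
information inequality from \cite{W12}. Counting cylinders by their dissipation goes
back to \cite{CKN}, and sums of squared masses are familiar from potential theory
\cite{HW}.

Section \ref{sec:prelim} collects tools and introduces regularized problems.
In Section \ref{sec:const} we fix the exponents and the functional.
Section \ref{sec:special} contains the estimates for the regularized problems, and
in Section \ref{sec:general} we pass to the limit. A lemma on the linear
advection-diffusion equation is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $M=1+\|c_0\|_{L^\infty(\Om)}$. After replacing $c$ by $c/M$ and $S$ by
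$MS(x,n,Mc)$, we may assume that
\[
 0\le c_0\le1\qquad\text{and}\qquad |S|\le K\quad\text{with some }K\ge1.
\]
Unless stated otherwise, $C,C_1,C_2,\dots$ are positive constants depending only on
$\Om$, $\Phi$, $m$ and $K$. We write $\|\cdot\|_s$ for the norm of $L^s(\Om)$ and put
$\Om_r(x)=\Om\cap B_r(x)$. There is $\omega>0$ such that $|\Om_r(x)|\ge\omega r^3$ for
all $x\in\Ombar$ and $r\in(0,1]$.

For $0<t\le1$ the Neumann heat semigroup satisfies (see \cite[Lemma 2.1]{CL})
\begin{equation}\label{heat}
\begin{gathered}
 \|e^{t\Delta}w\|_\infty\le Ct^{-3/4}\|w\|_2,\qquad
 \|\na e^{t\Delta}w\|_\infty\le Ct^{-1/2}\|w\|_\infty,\\
 \|\na e^{t\Delta}w\|_\infty\le Ct^{-7/8}\|w\|_4,\qquad
 \|e^{t\Delta}\na\cdot w\|_\infty\le Ct^{-7/8}\|w\|_4 .
\end{gathered}
\end{equation}
Let $\PP$ be the Helmholtz projection and $A$ the Stokes operator in
$L^2_\sigma(\Om)$. We use that $A$ is positive and self-adjoint, that
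$\|A^{1/2}w\|_2=\|\na w\|_2$ and $\|w\|_{W^{2,2}(\Om)}\le C\|Aw\|_2$, and that
$D(A^{7/8})\hookrightarrow L^\infty(\Om)$, see \cite{Sohr}.

For a solenoidal field $u$ of class $C^{2,1}$ which vanishes on $\partial\Om$ we write
\[
 \cL=\partial_t+u\cdot\na-\Delta .
\]

\begin{lem}\label{lem:nash}
If $k\ge0$, $\cL k\le0$ and $\partial_\nu k=0$, then
$\|k(t)\|_\infty\le C(t-s)^{-3/2}\|k(s)\|_1$ whenever $0<t-s\le1$. The constant does
not depend on $u$.
\end{lem}
\begin{proof}
This is the argument of \cite{Nash}. By comparison we may assume $\cL k=0$. Then
$\io k$ is constant and $\frac d{dt}\|k\|_2^2=-2\|\na k\|_2^2$. The inequality
$\|k\|_2^{10/3}\le C(\|\na k\|_2^2+\|k\|_1^2)\|k\|_1^{4/3}$ gives
$\|k(t)\|_2\le C(t-s)^{-3/4}\|k(s)\|_1$. The adjoint problem has the same form, which
yields the corresponding $L^2$-$L^\infty$ estimate.
\end{proof}

\begin{lem}\label{lem:sets}
Let $r\in(0,1]$.
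\begin{itemize}
\item[(i)] If $G\subset\Om$ is measurable, the set of $x\in\Om$ with
$|G\cap\Om_r(x)|\ge\frac14|\Om_r(x)|$ has measure at most $C|G|$.
\item[(ii)] If $0\le f\in W^{1,2}(\Om)$, the set of $x\in\Om$ with $f(x)=1$ and
$|\{f>0\}\cap\Om_r(x)|\le\frac12|\Om_r(x)|$ has measure at most $Cr^2\|\na f\|_2^2$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from $\io|G\cap\Om_r(x)|\,dx\le Cr^3|G|$. For (ii), we extend $f$
minus its mean to a function in $W^{1,2}(\R^3)$ and estimate its translates. This gives
$\io\int_{\Om_r(x)}|f(x)-f(y)|^2\,dy\,dx\le Cr^5\|\na f\|_2^2$. At each point $x$ of
the set in question, the inner integral is at least $\frac12\omega r^3$.
\end{proof}

For $\ell\in(0,1]$ and $F\in L^1(\Om)$, extended by zero, we define
\[
 [F]_\ell^2=\ell^{-3}\sum_B\Big(\int_B|F|\Big)^2,
\]
where $B$ runs through the cubes of the grid $\ell\mathbb Z^3$. Note that
$[F]_\ell\le\ell^{-3/2}\|F\|_1$.

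\begin{lem}\label{lem:stokes}
For all $F\in L^2(\Om;\R^3)$ and $\ell\in(0,1]$ we have
$\|e^{-\ell^2A}\PP F\|_2\le C[F]_\ell$.
\end{lem}
\begin{proof}
Let $\varphi\in L^2_\sigma(\Om)$ and $w=e^{-\ell^2A}\varphi$. Extend $w$ to $\R^3$ by
an operator that is bounded in both $L^2$ and $W^{2,2}$. The scaled Sobolev
inequality on each cube gives
\[
 \sum_B\ell^3\sup_B|w|^2\le C\big(\|w\|_2^2+\ell^4\|Aw\|_2^2\big)\le C\|\varphi\|_2^2 .
\]
Hence $|\io F\cdot w|\le C[F]_\ell\|\varphi\|_2$ by the Cauchy--Schwarz inequality.
\end{proof}

We regularize as in \cite{W15,W16}. For $\eps\in(0,1)$ let
\[
 Y_\eps=(1+\eps A)^{-1},\qquad S_\eps(x,n,c)=\rho_\eps(x)\chi(\eps n)S(x,n,c).
\]
Here $\rho_\eps\in C_0^\infty(\Om;[0,1])$ tends to $1$ pointwise as $\eps\to0$, and
$\chi\in C^\infty([0,\infty);[0,1])$ equals $1$ near $0$ and vanishes on $[1,\infty)$.
We choose positive functions $n_{0\eps},c_{0\eps}\in C^\infty(\Ombar)$ with
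$\io n_{0\eps}=m$ and $c_{0\eps}\le1$ which converge to $n_0$ and $c_0$ in $L^1(\Om)$,
and we consider
\begin{equation}\label{approx}
\left\{
\begin{aligned}
 &n_t+u\cdot\na n=\Delta n-\na\cdot(nS_\eps(x,n,c)\na c),\\
 &c_t+u\cdot\na c=\Delta c-nc,\\
 &u_t+Au=\PP\big(n\na\Phi-(Y_\eps u\cdot\na)u\big),\\
 &\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Om,\qquad
 (n,c,u)|_{t=0}=(n_{0\eps},c_{0\eps},Y_\eps u_0).
\end{aligned}
\right.
\end{equation}

\begin{lem}\label{lem:approx}
Problem \eqref{approx} has a global classical solution. It satisfies $n>0$,
$0<c\le1$ and $\io n=m$. The function $t\mapsto\|c(t)\|_\infty$ is nonincreasing, and
\begin{equation}\label{cbasic}
 \int_t^\infty\!\!\io nc\le\|c(t)\|_1,\qquad
 \int_t^\infty\!\!\io|\na c|^2\le\tfrac12\|c(t)\|_2^2\qquad\text{for all }t\ge0 .
\end{equation}
\end{lem}
\begin{proof}
The usual fixed point argument (\cite[Lemma 2.1]{W12}, \cite[Section 2]{W16},
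\cite[Section 2]{CL}) gives a local classical solution. It can be continued as long
as $\|n\|_\infty+\|c\|_{W^{1,\infty}(\Om)}+\|A^{7/8}u\|_2$ stays bounded. The stated
properties follow from the maximum principle and by integration. Constants larger
than $1/\eps$ solve the first equation, so
$n\le\max\{\|n_{0\eps}\|_\infty,1/\eps\}$. The energy identity then bounds $\|u\|_2$,
and hence $\|Y_\eps u\|_\infty$, on finite time intervals. Duhamel's formula now
bounds $\|A^{7/8}u\|_2$ and, by \eqref{heat}, also $\|\na c\|_\infty$ on such intervals.
\end{proof}

\section{Constants and parameters}\label{sec:const}

In this section and the next, $(n,c,u)$ is the solution from Lemma \ref{lem:approx},
and no constant depends on $\eps$. We abbreviate $b=S_\eps(x,n,c)\na c$. Thus
\[
 \cL n=-\na\cdot(nb),\qquad \cL c=-nc,\qquad |b|\le K|\na c|,\qquad
 b=0\text{ on }\partial\Om .
\]
We fix
\begin{equation}\label{exponents}
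 p=\frac1{72K^2},\qquad a=\frac p{16},\qquad \eta=\frac{ap}{12},\qquad
 \kappa=\frac\eta4,\qquad \mu_*=\frac{2m}\omega .
\end{equation}
For $h\ge0$ we define
\[
 W=W(n,h)=h\Big(\frac n{n+h}\Big)^p,\qquad \gamma=\frac{ph}{n+h},\qquad Z=(2-c^2)W .
\]
The function $W$ is nondecreasing in both arguments. Elementary calculation shows that
\begin{equation}\label{Wprop}
\begin{gathered}
 W\le Z\le2W,\qquad W\le\min\{h,\,n^ph^{1-p}\},\\
 \partial_hW=(1-\gamma)\Big(\frac n{n+h}\Big)^p\ge\frac12\quad\text{if }h\le2n,\qquad
 W\gamma\ge\frac{p\Lambda}{12}\quad\text{if }\tfrac\Lambda2\le n\le\Lambda
 \text{ and }h\ge\tfrac\Lambda2 .
\end{gathered}
\end{equation}
The exponent $p$ has been chosen so that the following inequality holds.

\begin{lem}\label{lem:pointwise}
Let $h>0$ satisfy $\cL h=0$, and put $\xi=\na\ln(n/h)$. Then
\begin{equation}\label{pointwise}
 \cL Z+\na\cdot(\gamma Zb)\ge
 W\Big(\frac\gamma8|\xi|^2+|\na c|^2+2nc^2-8c^2|\na\ln h|^2\Big).
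\end{equation}
\end{lem}
\begin{proof}
Write $W=hG(y)$ with $y=n/h$ and $G(y)=(y/(1+y))^p$. Then $\gamma=yG'/G\le p$, and
\[
 \vartheta:=-\frac{y^2G''}{G}=\gamma\Big(1-\gamma+\frac y{1+y}\Big)
 \in\Big[\frac\gamma2,2\gamma\Big].
\]
By the chain rule, $\na W=W(\na\ln h+\gamma\xi)$ and
\[
 \cL W=G'\cL n-hG''|\na y|^2=-\na\cdot(\gamma Wb)+\vartheta W(|\xi|^2-\xi\cdot b).
\]
Since $\cL(2-c^2)=2nc^2+2|\na c|^2$, the left-hand side of \eqref{pointwise} equals
$W$ times
\[
 (2-c^2)\vartheta(|\xi|^2-\xi\cdot b)+2nc^2+2|\na c|^2-2\gamma c\,b\cdot\na c
 +4c(\na\ln h+\gamma\xi)\cdot\na c .
\]
The first term is at least $\frac\gamma4|\xi|^2-2pK^2|\na c|^2$. Moreover,
\begin{gather*}
 2\gamma c|b||\na c|\le2pK|\na c|^2,\qquad
 4c\gamma|\xi||\na c|\le\tfrac\gamma8|\xi|^2+32p|\na c|^2,\\
 4c|\na\ln h||\na c|\le\tfrac12|\na c|^2+8c^2|\na\ln h|^2 .
\end{gather*}
As $p(2K^2+2K+32)\le\frac12$, the claim follows.
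\end{proof}

The only negative term in \eqref{pointwise} carries the same factor $c^2$ as the
consumption term. It is therefore harmless wherever $|\na\ln h|^2$ is small compared
with $n$. The next lemma provides functions $h$ for which this is the case most of
the time. To a level $\Lambda>0$ and a radius $r\in(0,1]$ we associate
\begin{equation}\label{scales}
 \Theta=\Lambda r^2,\qquad \mu=\Lambda r^3,\qquad
 \tau=r^2\Theta^{1+a}=\mu^2\Theta^{a-1},
\end{equation}
and for positive functions $k$ we write $q(k)=|\na k|^2/k$.

\begin{lem}\label{lem:linear}
Suppose that $\Theta\ge1$, $\mu\le\mu_*$ and $\tau\le1$. Let $x_0\in\Ombar$, and let
$I\subset(0,\infty)$ be a compact interval with left endpoint $t_0$ such that
\begin{equation}\label{window}
 |I|+\int_I\|\na u\|_2^2\le\tau .
\end{equation}
Then the solution of $\cL k=0$, $\partial_\nu k=0$,
$k(x,t_0)=\Lambda e^{1-|x-x_0|/r}$ satisfies $\io k\le C\mu$ and
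\[
 \int_I\io\Big\{\Big(q(k)-\tfrac14\Theta^{-1/8}k^2\Big)_++\Theta^{-2a}q(k)\Big\}
 \le C\mu\Theta^{-a}.
\]
\end{lem}

The proof does not involve $n$ or $c$ and is given in the Appendix.

\section{Estimates in a special case: Regularized sensitivity and convection}
\label{sec:special}

The aim of this section is the following counterpart of Theorem \ref{main} for
\eqref{approx}.

\begin{prop}\label{prop}
The solution of \eqref{approx} satisfies the following estimates, uniformly in $\eps$.
\begin{itemize}
\item[(i)] For every interval $J\subset[0,\infty)$ of length one,
\[
 \int_J\io n^{1+\kappa}(1+|u|)\le C(1+D),\qquad\text{where }D=\int_J\io|\na u|^2 .
\]
\item[(ii)] For all $t\ge0$ we have
$\|u(t)\|_2^2+\int_t^{t+1}\|\na u\|_2^2\le C(1+\|u_0\|_2^2)$.
\item[(iii)] There is $T>0$ such that for all $\alpha_1,\alpha_2$ as in Theorem
\ref{main} and all $t\ge T$,
\[
 \|n(t)-\nbar\|_\infty+\|c(t)\|_{W^{1,\infty}(\Om)}\le Ce^{-\alpha_1t},\qquad
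 \|A^{7/8}u(t)\|_2\le Ce^{-\alpha_2t}.
\]
Here $T$ and $C$ may depend on $\|u_0\|_2$, and $C$ also on $\alpha_1$ and $\alpha_2$.
\end{itemize}
\end{prop}

By continuity it suffices to prove (i) for compact $J\subset(0,\infty)$. We fix such
a $J$. We also fix a Lipschitz function $\psi\colon[0,\infty)\to[0,1]$ with $\psi=0$
on $[0,\frac12]$ and $\psi=1$ on $[1,\infty)$.

\begin{dfn}
For $\Lambda>0$ and $r\in(0,1]$ let
\[
 E(\Lambda,r)=\Big\{(x,t)\in\Om\times J:\
 |\{n(\cdot,t)\ge\Lambda\}\cap\Om_r(x)|\ge\tfrac12|\Om_r(x)|\Big\}.
\]
For $I\subset J$ we put $E_I(\Lambda,r)=E(\Lambda,r)\cap(\Om\times I)$.
\end{dfn}

By mass conservation, $E(\Lambda,r)$ is empty unless $\mu\le\mu_*$. The next lemma is
the central step.

\begin{lem}\label{lem:count}
There are $\Theta_0\ge1$ and $C$ with the following property. If
$\Theta\ge\Theta_0$ and the compact interval $I\subset J$ satisfies \eqref{window}, then
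\[
 \Lambda|E_I(\Lambda,r)|\le C\rho^2+C\Lambda|E_I(\Lambda/2,\rho)|
 \qquad\text{for all }\rho\in(0,1].
\]
\end{lem}
\begin{proof}
We may assume that $\mu\le\mu_*$. Then $\tau\le1$ if $\Theta_0$ is large.

\emph{Step 1: Construction of $h$.} We start with $h=0$ at the left endpoint $t_0$ of
$I$. Suppose that $j-1$ bumps have been inserted. Let $t_j\ge t_{j-1}$ be the first
time in $I$ at which, for some $x_j\in\Ombar$, the set
\[
 G_j=\{y\in\Om_r(x_j):\ n(y,t_j)\ge\Lambda,\ h(y,t_j)\le\Lambda\}
\]
has measure at least $\frac14|\Om_r(x_j)|$. If there is such a time, there is a first
one, because this measure is upper semicontinuous in $(x_j,t_j)$. From $t_j$ on we
add to $h$ the function $k_j$ from Lemma \ref{lem:linear} that starts at
$(x_j,t_j)$. If there is no such time, the construction stops.

\emph{Step 2: Counting the bumps.} On $G_j$ we have $h\le\Lambda\le n$ before the
insertion, and $k_j(\cdot,t_j)\ge\Lambda$. By \eqref{Wprop}, each insertion therefore
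increases $\io Z$ by at least $\frac\Lambda2|G_j|\ge\frac\omega8\mu$.

Between insertions $h=\sum_ik_i$ solves $\cL h=0$, and we use \eqref{pointwise}. We have
\[
 W\big(2nc^2-8c^2|\na\ln h|^2\big)=c^2\Big(\frac n{n+h}\Big)^p\big(2nh-8q(h)\big).
\]
Where $n\ge\Theta^{-1/8}h$, this is at least $-8(q(h)-\frac14\Theta^{-1/8}h^2)_+$.
Elsewhere it is at least $-8\Theta^{-p/8}q(h)=-8\Theta^{-2a}q(h)$. Since
$q(h)\le\sum_iq(k_i)$ and $h^2\ge\sum_ik_i^2$, integration of \eqref{pointwise} gives
\[
 \frac d{dt}\io Z\ge\frac18\io W\gamma|\xi|^2
 -8\sum_i\io\Big\{\Big(q(k_i)-\tfrac14\Theta^{-1/8}k_i^2\Big)_++\Theta^{-2a}q(k_i)\Big\}.
\]
By Lemma \ref{lem:linear}, each summand causes a total loss of at most
$C\mu\Theta^{-a}$. We choose $\Theta_0$ so large that this is at most
$\frac\omega{16}\mu$. At any time $t$ at which exactly $j\ge1$ bumps are present,
\eqref{Wprop} and H\"older's inequality then yield
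\[
 \frac\omega{16}j\mu+\frac18\int_{t_1}^t\io W\gamma|\xi|^2\le\io Z(t)
 \le2m^p\Big(\io h(t)\Big)^{1-p}\le C(j\mu)^{1-p}.
\]
Hence $j\mu\le C$, so the construction stops after finitely many steps, and
\begin{equation}\label{diss1}
 \int_{I\cap(t_1,\infty)}\io W\gamma|\xi|^2\le C .
\end{equation}
Next let $\beta(h)=h-\Lambda\ln(1+h/\Lambda)\ge0$. As $0\le\beta'\le1$, each insertion
increases $\io\beta(h)$ by at most $C\mu$. Between insertions,
$\frac d{dt}\io\beta(h)=-\Lambda\io|\na h|^2/(\Lambda+h)^2$. Therefore
\begin{equation}\label{diss2}
 \Lambda\int_I\int_{\{h\ge\Lambda/2\}}|\na\ln h|^2\le C .
\end{equation}

\emph{Step 3: Conclusion.} Let $f=\psi(n/\Lambda)\psi(h/\Lambda)$. Then
\[
 |\na f|\le C\big(|\xi|\mathbf 1_{\{\Lambda/2\le n\le\Lambda\}}+|\na\ln h|\big)
 \mathbf 1_{\{h\ge\Lambda/2\}},
\]
so \eqref{Wprop}, \eqref{diss1} and \eqref{diss2} give $\Lambda\int_I\io|\na f|^2\le C$.
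If $(x,t)\in E_I(\Lambda,r)$ and $t$ is not an insertion time, then by construction
$n\ge\Lambda$ and $h>\Lambda$ hold on at least a quarter of $\Om_r(x)$. Lemma
\ref{lem:sets}(i) shows that $|E_I(\Lambda,r)|\le C|\{f=1\}|$. Finally, $f$ vanishes
where $n\le\Lambda/2$, so Lemma \ref{lem:sets}(ii) yields
\[
 |\{f=1\}|\le C\rho^2\int_I\io|\na f|^2+|E_I(\Lambda/2,\rho)| .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:crowded}
For all $\Lambda>0$ and $r\in(0,1]$ we have
$\Lambda|E(\Lambda,r)|\le C(1+D)(\Lambda r^2)^{-1-a}$.
\end{lem}
\begin{proof}
Put $e(\Lambda,r)=\Lambda|E(\Lambda,r)|$. Suppose that $\Theta\ge\Theta_0$ and
$\mu\le\mu_*$, so that $\tau\le1$. We can split $J$ into at most $2(1+D)/\tau$
intervals satisfying \eqref{window}. Summing Lemma \ref{lem:count} with $\rho=Lr$
over these, we obtain
\begin{equation}\label{recursion}
 e(\Lambda,r)\le C_1L^2(1+D)\Theta^{-1-a}+C_1e(\Lambda/2,Lr)
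\end{equation}
whenever $Lr\le1$, with $C_1$ independent of $L$. We fix $L\ge2$ such that
$C_1(L^2/2)^{-1-a}\le\frac12$ and put $\Theta_1=\max\{\Theta_0,L\mu_*\}$.

If $\Theta\ge\Theta_1$ and $E(\Lambda,r)\ne\emptyset$, then $Lr=L\mu/\Theta\le1$, and
\eqref{recursion} applies. Passing from $(\Lambda,r)$ to $(\Lambda/2,Lr)$ multiplies
$\Theta$ by $L^2/2$ and $\mu$ by $L^3/2$. After finitely many steps the set is
therefore empty, and iteration gives $e(\Lambda,r)\le2C_1L^2(1+D)\Theta^{-1-a}$.
For $\Theta<\Theta_1$ it suffices to note that $e(\Lambda,r)\le Cm$ by Lemma
\ref{lem:sets}(i).
\end{proof}

We now turn to the mass outside the crowded balls. Let $\ell\le1$ be a power of $2$.
A \emph{cylinder of size $\ell$} is a set $Q=B\times I$, where $B$ is a cube of the
grid $\ell\mathbb Z^3$ and $I$ is a dyadic subinterval of $J$ of length $\ell^2$. We
extend $n$ and $u$ by zero, denote by $B^*$ the concentric cube of side $3\ell$, and put
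\[
 \Rey(Q)=\ell^{-4}\int_I\int_{B^*}|u|,\qquad
 g_\Lambda=n\mathbf 1_{\{\Lambda\le n<2\Lambda\}}\quad(\Lambda=1,2,4,\dots).
\]

\begin{lem}\label{lem:levels}
For all $\Lambda=1,2,4,\dots$, all $r\in(0,1]$ and all cylinders $Q$ of size $\ell$,
\begin{align}
 \int_J\io g_\Lambda&\le C(1+D)\Lambda^{-p/2},\label{global}\\
 \iint_Qg_\Lambda&\le C\Lambda r^2\ell^3(1+\Rey(Q))+2\Lambda|Q\cap E(\Lambda/2,r)|.
 \label{local}
\end{align}
\end{lem}
\begin{proof}
We use \eqref{pointwise} with the constant $h=\Lambda$. Then $\xi=\na\ln n$,
$W\le\Lambda$ and $|\na Z-\gamma Zb|\le CW(\gamma|\xi|+|\na c|)$. For a Lipschitz
function $\zeta=\zeta(x)\in[0,1]$, Young's inequality gives
\begin{align*}
 \frac d{dt}\io Z\zeta^2
 &\ge\io\zeta^2W\Big(\frac\gamma8|\xi|^2+|\na c|^2\Big)
   -\io(\na Z-\gamma Zb-Zu)\cdot\na\zeta^2\\
 &\ge\frac1{16}\io\zeta^2W\gamma|\xi|^2-C\Lambda\io\big(|\na\zeta|^2+|u||\na\zeta|\big).
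\end{align*}
By \eqref{Wprop}, the function $f=\psi(n/\Lambda)$ thus satisfies
\begin{equation}\label{cacc}
 \int_I\io|\na(\zeta f)|^2\le\frac C\Lambda\sup_{t\in I}\io W\zeta^2
 +C\int_I\io\big(|\na\zeta|^2+|u||\na\zeta|\big)
\end{equation}
for every interval $I\subset J$.

If $\zeta=1$ on $B$, $\zeta=0$ outside $B^*$ and $|\na\zeta|\le C/\ell$, the right-hand
side is at most $C\ell^3(1+\Rey(Q))$. Lemma \ref{lem:sets}(ii), applied to $\zeta f$,
then gives \eqref{local}.

If $\zeta\equiv1$ and $I=J$, the right-hand side is at most $C\Lambda^{-p}$, because
$W\le n^p\Lambda^{1-p}$. Lemmata \ref{lem:sets}(ii) and \ref{lem:crowded} yield
\[
 \int_J\io g_\Lambda\le C\Lambda^{1-p}r^2+C(1+D)(\Lambda r^2)^{-1-a},
\]
and the choice $\Lambda r^2=\Lambda^{p/2}$ gives \eqref{global}.
\end{proof}

For functions $g\ge0$ on $\Om\times J$ we define
\[
 X_\ell(g)^2=\ell^{-3}\sum_{Q\text{ of size }\ell}\Big(\iint_Qg\Big)^2 .
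\]
Then $X_\ell$ is subadditive. Since $g\ge0$, for every dyadic $\sigma\le\ell^2$ we have
\begin{equation}\label{refine}
 \sum_{|I|=\sigma}\Big[\int_Ig\,dt\Big]_\ell^2\le X_\ell(g)^2,
\end{equation}
where the sum runs over the dyadic subintervals of $J$ of length $\sigma$.

\begin{lem}\label{lem:square}
For all dyadic $\ell\le1\le\Lambda$ we have
$X_\ell(g_\Lambda)\le C\Lambda^{-\eta}(1+D)^{1/2}$ and $X_\ell(n)\le C(1+D)^{1/2}$.
\end{lem}
\begin{proof}
Write $m_Q=\iint_Qg_\Lambda$, and call $Q$ good if $\Rey(Q)\le\Lambda^\eta$.

By the H\"older and Sobolev inequalities,
$\Rey(B\times I)^2\le C\ell^{-1}\int_I\|\na u\|_2^2$. Moreover,
$\sum_Bm_{B\times I}^2\le(m\ell^2)^2$ for each $I$. Hence
\[
 \ell^{-3}\sum_{Q\text{ not good}}m_Q^2
 \le\Lambda^{-2\eta}\ell^{-3}\sum_Q\Rey(Q)^2m_Q^2\le C\Lambda^{-2\eta}D .
\]
For good $Q$ and $1\le\Theta\le\Lambda$, estimate \eqref{local} with
$r^2=\Theta/\Lambda$ gives
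\[
 m_Q\le C_2\Lambda^\eta\Theta\ell^3+2\Lambda|Q\cap E(\Lambda/2,r)|
\]
with some $C_2\ge1$. By Lemma \ref{lem:crowded}, the good cylinders with
$\ell^{-3}m_Q>2C_2\Lambda^\eta\Theta$ therefore carry total mass at most
$4\Lambda|E(\Lambda/2,r)|\le C(1+D)\Theta^{-1-a}$. For $\Theta>\Lambda$ there are no
such cylinders, since $m_Q\le2\Lambda\ell^5$. Integrating over $\Theta$, and using
\eqref{global} for $\Theta\le\Lambda^{p/4}$, we find
\[
 \ell^{-3}\sum_{Q\text{ good}}m_Q^2
 \le C\Lambda^\eta(1+D)\Big(\Lambda^{p/4}\Lambda^{-p/2}
 +\int_{\Lambda^{p/4}}^\infty\Theta^{-1-a}\,d\Theta\Big)
 \le C\Lambda^{\eta-ap/4}(1+D).
\]
As $\eta-ap/4=-2\eta$, the first claim follows. The second is obtained by summing
over $\Lambda$, because $X_\ell(n\mathbf 1_{\{n<1\}})\le C$.
\end{proof}

So far the equation for $u$ has not been used. It enters now, through the regularity
of $u$ in time.

\begin{lem}\label{lem:work}
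For all $\Lambda=1,2,4,\dots$ we have $\int_J\io g_\Lambda|u|\le C\Lambda^{-\eta/2}(1+D)$.
\end{lem}
\begin{proof}
In this proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Om\times J)$.
Let $f=g_\Lambda u/|u|$, with $f=0$ where $u=0$. We have to estimate
$\langle f,u\rangle$, and we know that $|f|\le g_\Lambda$ and $\|f\|^2\le2m\Lambda$.

\emph{Step 1: Decomposition in space.} With $T_\ell=e^{-\ell^2A}-e^{-7\ell^2A}$ we have
the telescoping sum
\[
 u=\big(1-e^{-2\Lambda^{-2}A}\big)u+e^{-8A}u
 +\sum_{\ell=1,\frac12,\dots,\frac1\Lambda}e^{-\ell^2A}T_\ell u .
\]
The first term has norm at most $C\Lambda^{-1}D^{1/2}$, so it contributes at most
$C\Lambda^{-1/2}D^{1/2}$. Since $\|e^{-8A}u\|_\infty\le C\|\na u\|_2$, the second
contributes at most $C(m\int_J\io g_\Lambda)^{1/2}D^{1/2}\le C\Lambda^{-p/4}(1+D)$, by
\eqref{global}. The sum has $1+\log_2\Lambda$ terms. It therefore suffices to show,
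for each $\ell$, that
\begin{equation}\label{goal}
 |\langle F,w\rangle|\le C\Lambda^{-2\eta/3}(1+D),\qquad\text{where }
 F=e^{-\ell^2A}\PP f,\quad w=T_\ell u .
\end{equation}
By the spectral theorem, $\|w\|_2\le C\ell\|\na u\|_2$ and
$\|Aw\|_2\le C\ell^{-1}\|\na u\|_2$. According to \eqref{approx} we can write
$w=w_1+w_2$ with
\[
 \partial_tw_1=-Aw+T_\ell\PP(n\na\Phi),\qquad
 \partial_tw_2=-T_\ell\PP\big((Y_\eps u\cdot\na)u\big).
\]

\emph{Step 2: Averages in time.} Let $\EE_\sigma$ replace a function of $t$ by its
means over the dyadic subintervals of $J$ of length $\sigma$. This is an orthogonal
projection. For $\sigma\le\ell^2$, Lemma \ref{lem:stokes}, \eqref{refine} and Lemma
\ref{lem:square} give
\begin{equation}\label{EF}
 \|\EE_\sigma F\|\le C\min\big\{\sigma^{-1/2}\Lambda^{-\eta}(1+D)^{1/2},\ \Lambda^{1/2}\big\}.
\end{equation}
On an interval $I$ of length $\sigma$, Lemma \ref{lem:stokes} bounds the oscillation
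of $w_1$ in $L^2(\Om)$ by
\[
 C\ell^{-1}\sigma^{1/2}\Big(\int_I\|\na u\|_2^2\Big)^{1/2}+C\Big[\int_In\,dt\Big]_\ell .
\]
Using \eqref{refine} and Lemma \ref{lem:square} again, we obtain
\begin{equation}\label{Ew1}
 \|(1-\EE_\sigma)w_1\|\le C\sigma^{1/2}(1+D)^{1/2}\qquad\text{for }\sigma\le\ell^2 .
\end{equation}
Interpolation between $L^2$ and $W^{1,2}$ gives
$\|T_\ell\varphi\|_3\le C\ell^{-1/2}\|\varphi\|_2$. By duality,
$\|\partial_tw_2\|_2\le C\ell^{-1/2}\|Y_\eps u\|_6\|\na u\|_2\le C\ell^{-1/2}\|\na u\|_2^2$.
Hence
\begin{equation}\label{Ew2}
 \int_J\|(1-\EE_\sigma)w_2\|_2\,dt\le C\sigma\ell^{-1/2}D .
\end{equation}

\emph{Step 3: Proof of \eqref{goal}.} Let $\theta$ be the power of $2$ with
$\theta\le\Lambda^{-2\eta/3}<2\theta$, and let $\sigma_0=\theta\ell^2$. We split
\[
 \langle F,w\rangle=\langle\EE_{\sigma_0}F,w\rangle
 +\langle F,(1-\EE_{\sigma_0})w_1\rangle+\langle F,(1-\EE_{\sigma_0})w_2\rangle .
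\]
By \eqref{EF} and $\|w\|\le C\ell D^{1/2}$, the first term is bounded by
$C\theta^{-1/2}\Lambda^{-\eta}(1+D)$. Lemma \ref{lem:stokes} gives
$\|F(t)\|_2\le Cm\ell^{-3/2}$, so by \eqref{Ew2} the third term is bounded by
$C\theta D$. In the second term we expand
$1-\EE_{\sigma_0}=\sum_{\sigma\le\sigma_0}\EE_{\sigma/2}(1-\EE_\sigma)$, with $\sigma$
dyadic. By \eqref{EF} and \eqref{Ew1}, it is bounded by
\[
 \sum_{\sigma\le\sigma_0}\|\EE_{\sigma/2}F\|\,\|(1-\EE_\sigma)w_1\|
 \le C(1+D)\sum_{\sigma\le1}\min\big\{\Lambda^{-\eta},(\sigma\Lambda)^{1/2}\big\}
 \le C(1+D)\Lambda^{-\eta}\ln(2\Lambda).
\]
Together these three bounds give \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}(i) and (ii)]
We multiply \eqref{global} and the estimate of Lemma \ref{lem:work} by
$(2\Lambda)^\kappa$ and sum over $\Lambda$. The series converge, since
$\kappa<\eta/2<p/2$. The set $\{n<1\}$ contributes at most $C(1+D^{1/2})$. This proves (i).

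For any $\Lambda>0$ we have $n|u|\le\Lambda|u|+\Lambda^{-\kappa}n^{1+\kappa}|u|$. Choosing
$\Lambda$ large and using (i), we get
\[
 2\|\na\Phi\|_\infty\int_J\io n|u|\le C\Lambda D^{1/2}+C\Lambda^{-\kappa}(1+D)\le D+C_3 .
\]
Let $y=\|u\|_2^2$ and $J=[j,j+1]$ with $j\in\mathbb N_0$. The energy identity
\begin{equation}\label{energy}
 \frac12y'+\|\na u\|_2^2=\io nu\cdot\na\Phi
\end{equation}
implies that $y(t)+2\int_s^t\|\na u\|_2^2\le y(s)+D+C_3$ for all $s\le t$ in $J$. We
take $t=j+1$. Choosing $s=j$, or averaging over $s\in J$, gives
\[
 y(j+1)+D\le y(j)+C_3\qquad\text{and}\qquad y(j+1)\le(1+1/\lambda_1')D+C_3 .
\]
With $\theta=(1+1/\lambda_1')^{-1}$ it follows that
$y(j+1)\le(1+\theta)^{-1}y(j)+C_3$. Hence $y(j)\le C(1+\|u_0\|_2^2)$ for all $j$. Finally,
$D\le y(j)+C_3$ and $y\le y(j)+D+C_3$ on $J$. This proves (ii).
\end{proof}

With these bounds available, the large-time analysis follows the pattern of
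\cite{W17,W21}.

\begin{proof}[Proof of Proposition \ref{prop}(iii)]
Constants may now depend on $\|u_0\|_2$. All limits as $t\to\infty$ are uniform in $\eps$.

\emph{Step 1: Decay of $c$.} Given $j\in\mathbb N$, by \eqref{cbasic} there is a unit
interval $J\subset[0,j]$ with $\int_J\io(nc+|\na c|^2)\le C/j$. The spatial mean
$\overline c$ of $c$ satisfies
\[
 m\overline c\le\io nc+\Lambda\|c-\overline c\|_1+\Lambda^{-\kappa}\io n^{1+\kappa}.
\]
We take $\Lambda=j^{1/4}$. By (i), (ii) and Poincar\'e's inequality,
$\int_J\overline c\le Cj^{-\kappa/4}$. Lemma \ref{lem:nash} and the monotonicity of
$\|c\|_\infty$ give $\|c(j+1)\|_\infty\le Cj^{-\kappa/4}$. Thus $\|c(t)\|_\infty\to0$.

\emph{Step 2: An $L^4$ bound for $n$.} Let $\theta=75K^2$ and $\phi=1+\theta c^2$.
Choose $T_1$ such that $\theta c\le1$ for $t\ge T_1$. For such $t$ we have
$1\le\phi\le2$, and as in \cite{Tao} we compute
\begin{align*}
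 \frac d{dt}\io n^4\phi
 &\le-12\io n^2|\na n|^2-(2\theta-8K)\io n^4|\na c|^2+(16+24K)\io n^3|\na n||\na c|\\
 &\le-6\io n^2|\na n|^2-\io n^4|\na c|^2 .
\end{align*}
Interpolation with the mass gives $\io n^4\le C(1+\io n^2|\na n|^2)^{9/11}$. So
$z=\io n^4\phi$ satisfies $z'+z^{11/9}/C\le C$, which bounds $z(T_1+1)$ independently
of $z(T_1)$. It follows that
\[
 \sup_{t\ge T_1+1}\|n(t)\|_4+\int_{T_1+1}^\infty\io n^4|\na c|^2\le C .
\]

\emph{Step 3: Decay in $L^2$.} By Step 2 and \eqref{cbasic},
$\int_t^\infty\io n^2|\na c|^2\le C\|c(t)\|_2\to0$. Since
\begin{equation}\label{nL2}
 \frac12\frac d{dt}\|n-\nbar\|_2^2+\|\na n\|_2^2\le K\|n\na c\|_2\|\na n\|_2,
\end{equation}
we obtain $\|n(t)-\nbar\|_2\to0$. As $\PP\na\Phi=0$, we may replace $n$ by $n-\nbar$ in
the third equation. Then \eqref{energy} shows that $\|u(t)\|_2\to0$ and
$\int_t^{t+1}\|\na u\|_2^2\to0$. Testing with $Au$ gives
\[
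 \frac d{dt}\|\na u\|_2^2\le C\|\na u\|_2^6+C\|n-\nbar\|_2^2 .
\]
Every late unit interval contains a time at which $\|\na u\|_2$ is small. Hence there
is $T_2\ge T_1+1$ such that $\|\na u(t)\|_2\le1$ for all $t\ge T_2$.

\emph{Step 4: Smoothing.} We apply Duhamel's formula on $[t-1,t]$, together with
Gronwall's lemma for weakly singular kernels \cite[Section 7.1]{Henry}, to the three
equations in turn. For $u$ we use that
$\|(Y_\eps u\cdot\na)u\|_2\le C\|A^{7/8}u\|_2$ after time $T_2$. For $c$ and $n$ we use
\eqref{heat}, the $L^4$ bound for $n$ and the $L^\infty$ bound for $u$ just obtained.
For $t\ge T:=T_2+3$ the result is
\begin{equation}\label{smoothing}
\begin{aligned}
 \|A^{7/8}u(t)\|_2&\le C\|u(t-1)\|_2+C\sup_{[t-1,t]}\|n-\nbar\|_2,\\
 \|\na c(t)\|_\infty&\le C\|c(t-1)\|_\infty,\\
 \|n(t)-\nbar\|_\infty&\le C\|n(t-1)-\nbar\|_2+C\sup_{[t-1,t]}\|\na c\|_\infty .
\end{aligned}
\end{equation}
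In particular, these three quantities are bounded for $t\ge T$ and tend to zero.

\emph{Step 5: Rates.} Let $\alpha_1<\alpha<\min\{\nbar,\lambda_1\}$. For large $t$ we
have $n\ge\alpha$. Comparison and \eqref{smoothing} give
$\|c(t)\|_{W^{1,\infty}(\Om)}\le Ce^{-\alpha t}$. Then \eqref{nL2} yields
\[
 \frac d{dt}\|n-\nbar\|_2^2+2\alpha\|n-\nbar\|_2^2\le Ce^{-2\alpha t},
\]
so $\|n(t)-\nbar\|_2\le Ce^{-\alpha_1t}$. Now \eqref{energy} gives
$\|u(t)\|_2\le Ce^{-\alpha_2t}$, and \eqref{smoothing} completes the proof.
\end{proof}

\section{The system with general $S$}\label{sec:general}

We use the solution concept of \cite{W18,H1}, supplemented by the energy inequality.

\begin{dfn}\label{def:sol}
Let $n\ge0$, $c\ge0$ and $u$ be functions such that
\begin{gather*}
 n\in L^\infty((0,\infty);L^1(\Om)),\qquad c\in L^\infty(\Om\times(0,\infty)),\qquad
 nu\in L^1_{loc}(\Ombar\times[0,\infty)),\\
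 w:=\ln(1+n)\ \text{ and }\ c\ \text{ belong to }L^2_{loc}([0,\infty);W^{1,2}(\Om)),\\
 u\in L^\infty((0,\infty);L^2_\sigma(\Om))\cap L^2_{loc}([0,\infty);W_0^{1,2}(\Om)).
\end{gather*}
Put $b=S(x,n,c)\na c$. We call $(n,c,u)$ a \emph{global finite-energy generalized
solution} of \eqref{sys}, \eqref{bc} with initial data $(n_0,c_0,u_0)$ if the
following conditions hold. Double integrals are taken over $\Om\times(0,\infty)$.
\begin{itemize}
\item[(a)] We have $\io n(\cdot,t)=m$ for a.e.\ $t>0$, and for all nonnegative
$\varphi\in C_0^\infty(\Ombar\times[0,\infty))$
\begin{multline}\label{super}
 -\iint w\varphi_t-\io\ln(1+n_0)\varphi(\cdot,0)\\
 \ge\iint\Big(|\na w|^2-\frac n{1+n}b\cdot\na w\Big)\varphi
 -\iint\Big(\na w-\frac n{1+n}b-wu\Big)\cdot\na\varphi .
\end{multline}
\item[(b)] For all $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$ and all solenoidal
$\Psi\in C_0^\infty(\Om\times[0,\infty);\R^3)$
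\begin{align*}
 -\iint c\varphi_t-\io c_0\varphi(\cdot,0)&=\iint(cu-\na c)\cdot\na\varphi-\iint nc\varphi,\\
 -\iint u\cdot\Psi_t-\io u_0\cdot\Psi(\cdot,0)&=\iint(u\otimes u-\na u):\na\Psi
 +\iint n\na\Phi\cdot\Psi .
\end{align*}
\item[(c)] For $s=0$ and for a.e.\ $s>0$, and then for a.e.\ $t>s$,
\[
 \frac12\|u(t)\|_2^2+\int_s^t\|\na u\|_2^2\le\frac12\|u(s)\|_2^2
 +\int_s^t\io nu\cdot\na\Phi .
\]
\end{itemize}
\end{dfn}

For smooth functions, \eqref{super} says that $n$ is a supersolution of its
initial-boundary value problem, and mass conservation then forces equality; compare
\cite[Lemma 2.1]{W15}. From now on, $(n_\eps,c_\eps,u_\eps)$ denotes the solution of
\eqref{approx}, and $w_\eps=\ln(1+n_\eps)$, $b_\eps=S_\eps(x,n_\eps,c_\eps)\na c_\eps$.

\begin{lem}\label{lem:conv}
There are functions $n,c,u$ and a sequence $\eps\to0$ along which
$(n_\eps,c_\eps,u_\eps)\to(n,c,u)$ almost everywhere and, with $w$ and $b$ as in
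Definition \ref{def:sol}, on $\Om\times(0,t_*)$ for each $t_*>0$,
\begin{align*}
 &n_\eps\to n,\quad n_\eps u_\eps\to nu&&\text{in }L^1,\\
 &w_\eps\to w,\quad c_\eps\to c,\quad\na c_\eps\to\na c,\quad b_\eps\to b,\quad
 u_\eps\to u,\quad Y_\eps u_\eps\to u&&\text{in }L^2,\\
 &\na w_\eps\rightharpoonup\na w,\quad\na u_\eps\rightharpoonup\na u&&\text{weakly in }L^2 .
\end{align*}
\end{lem}
\begin{proof}
We have $0\le\io w_\eps\le m$ and
$\frac d{dt}\io w_\eps\ge\frac12\|\na w_\eps\|_2^2-\frac{K^2}2\|\na c_\eps\|_2^2$.
Together with \eqref{cbasic} and Proposition \ref{prop}(ii), this shows that $w_\eps$,
$c_\eps$ and $u_\eps$ are bounded in $L^2((0,t_*);W^{1,2}(\Om))$. By the equations,
$\partial_tw_\eps$ and $\partial_tc_\eps$ are bounded in
$L^1((0,t_*);(W^{3,2}(\Om))^*)$, and $\partial_tu_\eps$ is bounded in
$L^1((0,t_*);D(A)^*)$. The Aubin--Lions lemma \cite{Simon} and a diagonal argument
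give a sequence along which $w_\eps$, $c_\eps$ and $u_\eps$ converge in $L^2$ and
almost everywhere, and their gradients converge weakly. Then also
$Y_\eps u_\eps\to u$ in $L^2$.

By Proposition \ref{prop}(i) and (ii),
\[
 \int_0^{t_*}\!\!\int_{\{n_\eps>\Lambda\}}n_\eps(1+|u_\eps|)\le C(t_*)\Lambda^{-\kappa},
\]
and by Fatou's lemma the same holds for the limit. For fixed $\Lambda$, the functions
$\min\{n_\eps,\Lambda\}$ and $\min\{n_\eps,\Lambda\}u_\eps$ converge in $L^1$. Hence so do
$n_\eps$ and $n_\eps u_\eps$.

Testing the difference of two oxygen equations with $c_\eps-c_{\eps'}$ gives
\[
 \|\na(c_\eps-c_{\eps'})\|_{L^2}^2\le\|c_{0\eps}-c_{0\eps'}\|_2^2
 +\|c_\eps u_\eps-c_{\eps'}u_{\eps'}\|_{L^2}^2+2\|n_\eps c_\eps-n_{\eps'}c_{\eps'}\|_{L^1},
\]
with norms over $\Om\times(0,t_*)$. The right-hand side tends to zero, so
$\na c_\eps\to\na c$ in $L^2$. Finally, $S_\eps(x,n_\eps,c_\eps)\to S(x,n,c)$ boundedly
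and almost everywhere, whence $b_\eps\to b$ in $L^2$.
\end{proof}

\begin{lem}\label{lem:issol}
The triple $(n,c,u)$ is a global finite-energy generalized solution.
\end{lem}
\begin{proof}
The approximate solutions satisfy \eqref{super} and (c) with equality. They also
satisfy the identities in (b), with $u_\eps\otimes Y_\eps u_\eps$ in place of
$u\otimes u$. By Lemma \ref{lem:conv}, every term converges except for those
containing $|\na w_\eps|^2$ and $|\na u_\eps|^2$. These are weakly lower
semicontinuous and appear on the smaller side of the inequalities. After passing to
a further subsequence, $n_\eps(t)\to n(t)$ in $L^1(\Om)$ and $u_\eps(t)\to u(t)$ in
$L^2(\Om)$ for a.e.\ $t$. This gives mass conservation and (c).
\end{proof}

\begin{lem}\label{lem:smooth}
With $T$ from Proposition \ref{prop}(iii), assertion (ii) of Theorem \ref{main} holds.
\end{lem}
\begin{proof}
For $t\ge T$, the quantities $\|n_\eps\|_\infty$, $\|c_\eps\|_{W^{1,\infty}(\Om)}$ and
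$\|A^{7/8}u_\eps\|_2$ are uniformly bounded. By \eqref{nL2}, $\na n_\eps$ is bounded in
$L^2_{loc}(\Ombar\times[T,\infty))$. The limit inherits these bounds, and we may pass
to the limit in the usual weak form of the first equation. So $(n,c,u)$ is a bounded
weak solution of \eqref{sys}, \eqref{bc} on $(T,\infty)$ with bounded $\na c$.

Such a solution is classical by the bootstrap argument of \cite[Section 5]{CL}, whose
steps are as follows. The functions $n$ and $c$ are H\"older continuous by
\cite[Theorem 1.3]{PV}. Maximal $L^s$ regularity for the Stokes equations
\cite[Theorem 2.8]{GS} shows that $u$ and $\na u$ are H\"older continuous. Schauder
theory \cite[Theorem IV.5.3]{LSU} then gives $c\in C^{2,1}$. By
\cite[Theorem 1.1]{Lieberman}, $\na n$ is H\"older continuous up to the boundary, and
Schauder theory gives $n\in C^{2,1}$. Finally, \cite[Theorem 1.1]{Solonnikov} yields
$u\in C^{2,1}$ and the pressure.
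\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lem:issol} provides the solution, and Lemma \ref{lem:smooth} gives (ii).
Assertions (i) and (iii) follow from Proposition \ref{prop} by Lemma \ref{lem:conv},
Fatou's lemma and weak lower semicontinuity of norms.
\end{proof}

\appendix
\section{Appendix}

It remains to prove the estimate for the advection-diffusion equation that was used
in Lemma \ref{lem:count}.

\begin{proof}[Proof of Lemma \ref{lem:linear}]
The function $k$ is positive and continuous on $\Ombar\times I$, and it belongs to
$C^0(I;W^{1,2}(\Om))$. For $t>t_0$ it has continuous spatial derivatives up to order
three, by Schauder theory. We put
\[
 R=\Theta^a,\qquad\sigma=t-t_0+r^2\in[r^2,2\tau],\qquad v=\ln k,\qquad q=q(k),\qquad
 H=\io k|\na v|^4 .
\]
From \eqref{scales} we obtain
\begin{equation}\label{A0}
 \frac\tau r=\mu R\le CR,\qquad\int_I\frac{dt}\sigma\le\ln(1+\Theta^{1+a})\le CR .
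\end{equation}
Conservation of mass, the maximum principle and Lemma \ref{lem:nash} give
\begin{equation}\label{A1}
 \|k\|_1\le C\mu,\qquad\|k\|_\infty\le C\mu\sigma^{-3/2},\qquad
 \|k\|_{6/5}\le C\mu\sigma^{-1/4}.
\end{equation}

\emph{Step 1: Fisher information.} Direct calculation shows that
\[
 \cL q=-2k|D^2v|^2-2k\,\na v\cdot(\na u\,\na v).
\]
Since $\partial_\nu k=0$, we have $\partial_\nu q\le Cq$ on $\partial\Om$, see
\cite[Lemma 4.2]{MS}. The trace inequality in $W^{1,1}(\Om)$ and Young's inequality
give, for every $\delta'>0$,
\[
 \int_{\partial\Om}q\le C\io k\big(|\na v|^2+|\na v|^3+|\na v||D^2v|\big)
 \le\delta'\io k|D^2v|^2+\delta'H+C(\delta')\mu .
\]
As in \cite[Lemma 3.3]{W12}, integration by parts yields
$H=-\io k\big(|\na v|^2\Delta v+2\na v\cdot D^2v\,\na v\big)$, and hence
$H\le(2+\sqrt3)^2\io k|D^2v|^2$. Consequently, with some $C_4>0$,
\[
 \frac d{dt}\io q+2C_4H\le C\io k|\na u|^2+C\mu .
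\]
We multiply by $\sigma$ and use $\io q\le C(\mu H)^{1/2}\le C_4\sigma H+C\mu/\sigma$.
Since $\sigma\|k\|_\infty\le C\mu/r$ and $\sigma\le2$, we get
\[
 \frac d{dt}\Big(\sigma\io q\Big)+C_4\sigma H\le\frac{C\mu}r\|\na u\|_2^2+\frac{C\mu}\sigma .
\]
At $t=t_0$ we have $|\na v|\le1/r$, so $\sigma\io q\le C\mu$. By \eqref{window} and
\eqref{A0} it follows that
\begin{equation}\label{A2}
 \int_I\sigma H\le C\mu R,\qquad
 \int_I\io q\le\Big(\int_I\sigma H\Big)^{1/2}\Big(\int_I\frac1\sigma\io k\Big)^{1/2}
 \le C\mu R .
\end{equation}
The second inequality shows that $\Theta^{-2a}\int_I\io q\le C\mu\Theta^{-a}$.

\emph{Step 2: First moment.} We test the equation with $|x-x_0|$. By H\"older's
inequality, \eqref{A1}, \eqref{A2} and \eqref{window},
\[
 \io k|x-x_0|\le C\mu r+\int_{t_0}^t\io\big(|\na k|+k|u|\big)
 \le C\mu\big(r+R^{1/4}\sigma^{1/2}+\sigma^{1/4}\tau^{1/2}\big).
\]
As $\sigma\ge r^2$ and $\tau/r\le CR$, the right-hand side is at most $C\mu\sqrt{R\sigma}$.
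For $\lambda,\rho>0$ we therefore have
$\int_{\{k<\lambda\}}k\le C\lambda\rho^3+C\mu\sqrt{R\sigma}/\rho$. Optimizing in $\rho$ gives
\begin{equation}\label{A3}
 \int_{\{k<\lambda\}}k\le C\lambda^{1/4}\mu^{3/4}(R\sigma)^{3/8}.
\end{equation}

\emph{Step 3: Conclusion.} Let $\lambda=\Theta^{1/4}/\sigma$. Where $k\ge\lambda$, Young's
inequality gives
\[
 q-\tfrac14\Theta^{-1/8}k^2\le\Theta^{1/8}|\na v|^4\le\Theta^{-1/8}\sigma k|\na v|^4 .
\]
By \eqref{A2}, this region contributes at most $C\mu R\Theta^{-1/8}$. For the remaining
region, \eqref{A3} and $\tau=\mu^2R/\Theta$ yield
\[
 \int_I\frac1\sigma\int_{\{k<\lambda\}}k\le C\Theta^{1/16}\mu^{3/4}R^{3/8}\tau^{1/8}
 =C\mu R^{1/2}\Theta^{-1/16}.
\]
The Cauchy--Schwarz inequality and \eqref{A2} then give
$\int_I\int_{\{k<\lambda\}}q\le C\mu R\Theta^{-1/32}$. Since $R=\Theta^a$ and
$2a\le\frac1{32}$, both contributions are at most $C\mu\Theta^{-a}$.
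\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg. Partial regularity of suitable weak
solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
\bibitem{Cao} X.~Cao. Global classical solutions in chemotaxis(-Navier)-Stokes system with
rotational flux term. \emph{J. Differential Equations} 261 (2016), 6883--6914.
\bibitem{CL} X.~Cao, J.~Lankeit. Global classical small-data solutions for a
three-dimensional chemotaxis Navier--Stokes system involving matrix-valued sensitivities.
\emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~107; arXiv:1601.03897.
\bibitem{DLM} R.~Duan, A.~Lorz, P.~Markowich. Global solutions to the coupled
chemotaxis-fluid equations. \emph{Comm. Partial Differential Equations} 35 (2010), 1635--1673.
\bibitem{GS} Y.~Giga, H.~Sohr. Abstract $L^p$ estimates for the Cauchy problem with
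applications to the Navier--Stokes equations in exterior domains.
\emph{J. Funct. Anal.} 102 (1991), 72--94.
\bibitem{HW} L.~I.~Hedberg, T.~H.~Wolff. Thin sets in nonlinear potential theory.
\emph{Ann. Inst. Fourier} 33 (1983), 161--187.
\bibitem{H1} F.~Heihoff. Global mass-preserving solutions for a two-dimensional chemotaxis
system with rotational flux components coupled with a full Navier--Stokes equation.
\emph{Discrete Contin. Dyn. Syst. Ser. B} 25 (2020), 4703--4719.
\bibitem{H2} F.~Heihoff. Two new functional inequalities and their application to the
eventual smoothness of solutions to a chemotaxis-Navier--Stokes system with rotational flux.
arXiv:2211.00624.
\bibitem{Henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}.
Springer, 1981.
\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, N.~N.~Ural'ceva. \emph{Linear and
Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
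\bibitem{LW17} J.~Lankeit, M.~Winkler. A generalized solution concept for the Keller--Segel
system with logarithmic sensitivity: global solvability for large nonradial data.
\emph{NoDEA} 24 (2017), Art.~49.
\bibitem{LW23} J.~Lankeit, M.~Winkler. Depleting the signal: Analysis of
chemotaxis-consumption models -- A survey. arXiv:2304.02449.
\bibitem{Lieberman} G.~M.~Lieberman. H\"older continuity of the gradient of solutions of
uniformly parabolic equations with conormal boundary conditions.
\emph{Ann. Mat. Pura Appl.} 148 (1987), 77--99.
\bibitem{MS} N.~Mizoguchi, Ph.~Souplet. Nondegeneracy of blow-up points for the parabolic
Keller--Segel system. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 851--875.
\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{PV} M.~M.~Porzio, V.~Vespri. H\"older estimates for local solutions of some doubly
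nonlinear degenerate parabolic equations. \emph{J. Differential Equations} 103 (1993), 146--178.
\bibitem{SWY1} F.~Shi, W.~Wang, G.~Yang. Global regularity for the chemotaxis-Stokes system
with signal consumption in $\R^3$. arXiv:2609.35204.
\bibitem{SWY2} F.~Shi, W.~Wang, G.~Yang. Global classical solutions for chemotaxis with
signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.
\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$.
\emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.
\bibitem{Sohr} H.~Sohr. \emph{The Navier--Stokes Equations}. Birkh\"auser, 2001.
\bibitem{Solonnikov} V.~A.~Solonnikov. Schauder estimates for the evolutionary generalized
Stokes problem. \emph{Amer. Math. Soc. Transl. Ser. 2} 220 (2007), 165--200.
\bibitem{Tao} Y.~Tao. Boundedness in a chemotaxis model with oxygen consumption by bacteria.
\emph{J. Math. Anal. Appl.} 381 (2011), 521--529.
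\bibitem{Tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski, C.~W.~Wolgemuth, J.~O.~Kessler,
R.~E.~Goldstein. Bacterial swimming and oxygen transport near contact lines.
\emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.
\bibitem{W12} M.~Winkler. Global large-data solutions in a chemotaxis-(Navier--)Stokes system
modeling cellular swimming in fluid drops.
\emph{Comm. Partial Differential Equations} 37 (2012), 319--351.
\bibitem{W15} M.~Winkler. Large-data global generalized solutions in a chemotaxis system with
tensor-valued sensitivities. \emph{SIAM J. Math. Anal.} 47 (2015), 3092--3115.
\bibitem{W16} M.~Winkler. Global weak solutions in a three-dimensional
chemotaxis-Navier--Stokes system.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1329--1352.
\bibitem{W17} M.~Winkler. How far do chemotaxis-driven forces influence regularity in the
Navier--Stokes system? \emph{Trans. Amer. Math. Soc.} 369 (2017), 3067--3125.
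\bibitem{W18} M.~Winkler. Global mass-preserving solutions in a two-dimensional
chemotaxis-Stokes system with rotational flux components.
\emph{J. Evol. Equ.} 18 (2018), 1267--1289.
\bibitem{W21} M.~Winkler. Can rotational fluxes impede the tendency toward spatial homogeneity
in nutrient taxis(-Stokes) systems? \emph{Int. Math. Res. Not.} 2021, 8106--8152.
\bibitem{XO} C.~Xue, H.~G.~Othmer. Multiscale models of taxis-driven patterning in bacterial
populations. \emph{SIAM J. Appl. Math.} 70 (2009), 133--167.
\bibitem{Z} J.~Zheng, Y.~Li, X.~Zou, D.~Zhang, W.~Yan. Global existence to a 3D
chemotaxis-Navier--Stokes system with nonlinear diffusion and rotation. arXiv:1706.02022.
\end{thebibliography}
}

\end{document}
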